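\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\Kn}{\mathcal K^n}
\newcommand{\En}{\mathcal E^n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\LC}{\operatorname{LC}(\Rn)}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\st}{{}^*}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{corollary*}{Corollary}

\title{Inclusion-Exclusion for Valuations on\\ Convex Bodies and Log-Concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A valuation on convex bodies in $\Rn$ is shown to satisfy the inclusion-exclusion formula for any number of bodies as soon as it does so for $n+1$ bodies. Neither continuity nor invariance is assumed. The bound is optimal up to an additive constant: for $n\geq 6$, it cannot be lowered to $n-4$. Corresponding results are obtained for valuations on log-concave functions.
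\bigskip

{\noindent 2020 AMS subject classification: 52B45 (26B25, 52A35, 03H05, 05D10)}
\end{abstract}

\noindent
Let $\Kn$ be the set of convex bodies in $\Rn$, that is, of non-empty compact convex sets. A map $\oZ$ from $\Kn$ to an abelian group is a \textit{valuation} if
\begin{equation*}
\oZ(K\cup L)+\oZ(K\cap L)=\oZ(K)+\oZ(L)
\end{equation*}
whenever $K,L,K\cup L\in\Kn$. On a lattice of sets, iterating this identity gives the \textit{inclusion-exclusion formula}
\begin{equation}
\label{eq:ie}
\oZ(K_1\cup\dots\cup K_m)=\sum_{\emptyset\neq J\subset\{1,\dots,m\}}(-1)^{|J|-1}\oZ\Big(\bigcap_{j\in J}K_j\Big),
\end{equation}
where $\oZ(\emptyset)=0$. On $\Kn$ the iteration breaks down, since three bodies can have a convex union while no two of them do. We call $\oZ$ \textit{$m$-additive} if (\ref{eq:ie}) holds for all $K_1,\dots,K_m\in\Kn$ with convex union, and \textit{fully additive} if it is $m$-additive for every $m$. The fully additive valuations are exactly those that extend to the lattice of finite unions of convex bodies \cite[Theorem 6.2.1]{schneider}. This extension underlies dissection arguments and much of integral geometry \cite{klain_rota}.

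Every valuation on polytopes is fully additive by a theorem of Volland \cite{volland} (see also \cite{perles_sallee}, and \cite{mcmullen} for lattice polytopes). On $\Kn$, Groemer \cite{groemer} proved full additivity for continuous valuations. Important valuations such as affine surface area \cite{ludwig_reitzner} are not continuous, and the question whether Groemer's hypothesis can be dropped is recorded as open in \cite{imtv}.

The same issue arises on function spaces, where the pointwise maximum $\vee$ and minimum $\wedge$ take the place of union and intersection. Let $\LC$ be the space of upper semicontinuous log-concave functions on $\Rn$ that tend to $0$ at infinity and are not identically $0$. Mussnig \cite{mussnig} classified the continuous, equi-affinely invariant valuations and the continuous, equi-affinely covariant Minkowski valuations on this space. For related classifications on convex functions, see \cite{clm_sln,clm_hadwiger,ludwig_mussnig}. We define $m$-additive and fully additive valuations on $\LC$ by (\ref{eq:ie}), with $\vee$ and $\wedge$ in place of $\cup$ and $\cap$ and with $\oZ(0)=0$. Groemer's theorem was carried over to convex functions by Colesanti, Ludwig \& Mussnig \cite[Theorem 13]{clm_hom}, again for continuous valuations.

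In this paper we ask how much of the inclusion-exclusion principle has to be assumed when no regularity is available. The main result is a theorem of Helly type: in each dimension, one of the infinitely many identities (\ref{eq:ie}) implies all the others.

\begin{Theorem}
\label{thm:upper}
A valuation on $\Kn$ is fully additive if and only if it is $(n+1)$-additive. A valuation on $\LC$ is fully additive if and only if it is $(n+2)$-additive.
\end{Theorem}

\noindent
The values may lie in any abelian group. Hence the result also applies to Minkowski valuations, as Minkowski addition satisfies the cancellation law. Our second result shows that the number of bodies has to grow with the dimension at precisely this rate. Let $m\geq 2$.

\begin{Theorem}
\label{thm:lower}
For $n\geq m+4$, there exists an increasing valuation $\oZ:\Kn\to\{0,1\}\subset\R$ that is $m$-additive but not $(m+1)$-additive. For $n\geq m+3$, there exists such a valuation on $\LC$.
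\end{Theorem}

\noindent
In particular, Groemer's theorem fails without continuity in these dimensions. If $m(n)$ denotes the least $m\geq 2$ such that every $m$-additive valuation on $\Kn$ is fully additive, then the two theorems give
\begin{equation*}
n-3\leq m(n)\leq n+1.
\end{equation*}
We do not determine the exact value of $m(n)$. The proofs also yield a statement about convex covers in which valuations do not appear.

\begin{corollary*}
Let $K\in\Kn$ be covered by $K_1,\dots,K_k\in\Kn$. Starting from $K$, and finitely often replacing a body by at most $n+1$ convex bodies whose union it is, one can arrive at a family of bodies each of which lies in some $K_i$. For $n\geq 6$, this is false with $n-4$ in place of $n+1$.
\end{corollary*}

\noindent
Both theorems are reduced to statements about filters of convex sets. This step adapts the classical correspondence between two-valued additive functions and prime filters \cite{stone} and the valuation ring of a lattice \cite{geissinger}. For Theorem~\ref{thm:upper}, a filter is represented by a convex set over the hyperreal numbers. Each set in a cover is then attached to one of $n+1$ coordinates, using an infinitesimal version of Macbeath regions \cite{macbeath}, and sets attached to the same coordinate are merged. Theorem~\ref{thm:lower} rests on the Ramsey theorem of Ne\v set\v ril \& R\"odl \cite{nr77,nr83}.

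\section{Preliminaries}

We write $v_j$ for the $j$th coordinate of a vector $v$ and set $\N=\{1,2,\dots\}$. A general reference for convex bodies is \cite{schneider}.

\subsection{Log-Concave Functions}

Assign to $f\in\LC$ the epigraph of $-\log f$. This is a bijection onto the family $\En$ of non-empty convex sets $A\subset\Rn\times\R$ such that $A+[0,\infty)e_{n+1}=A$ and $\{(x,t)\in A: t\leq s\}$ is compact for every $s\in\R$. It turns $\vee$ into $\cup$, $\wedge$ into $\cap$ and the zero function into $\emptyset$. We may therefore work on $\En$ instead of $\LC$. By \cite[Lemma 2.5]{colesanti_fragala}, for every $A\in\En$ there are $a>0$ and $b\in\R$ with
\begin{equation}
\label{eq:cone}
A\subset\{(x,t): t\geq a|x|+b\}.
\end{equation}

\subsection{Filters}

Let $\cS$ be $\Kn$ or $\En$, so that $\cS\cup\{\emptyset\}$ is closed under finite intersections. A family $\cL\subset\cS$ is \emph{$m$-regular} if, whenever a member of $\cL$ is covered by at most $m$ sets from $\cS$, one of these sets belongs to $\cL$. A \emph{filter} is a non-empty $1$-regular family that is closed under finite intersections. We call a filter \emph{$m$-prime} if it is $m$-regular, and \emph{prime} if it is $m$-prime for every $m$.

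\begin{lemma}
\label{le:criterion}
Let $m\geq 2$. The characteristic function of a filter is $m$-additive if and only if the filter is $m$-prime. If every $m$-prime filter in $\cS$ is prime, then every $m$-additive valuation on $\cS$ is fully additive.
\end{lemma}
\begin{proof}
Let $R$ be the free abelian group with basis $[A]$, $A\in\cS$. Setting $[\emptyset]=0$ and $[A][B]=[A\cap B]$ makes $R$ a commutative ring. For $A_1,\dots,A_k\in\cS$ with $A=A_1\cup\dots\cup A_k\in\cS$, consider the idempotent
\begin{equation*}
\Delta(A_1,\dots,A_k)=\prod_{i=1}^k([A]-[A_i]).
\end{equation*}
Expanding the product shows that $\oZ$ satisfies (\ref{eq:ie}) for $A_1,\dots,A_k$ if and only if the linear extension of $\oZ$ to $R$ vanishes on this element. For the characteristic function of a filter, the extension is multiplicative, which gives the first statement.

Let $I$ be the subgroup generated by the elements $\Delta(A_1,\dots,A_k)$ with $k\leq m$. Every $m$-additive valuation vanishes on $I$, since repeating a set does not change $\Delta$. Moreover, $I$ is an ideal: $[B]\Delta(A_1,\dots,A_k)$ is $0$ or the corresponding element for those sets $B\cap A_i$ that are non-empty.

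Suppose that $\Delta=\Delta(A_1,\dots,A_k)\notin I$ for some $k$. As $\Delta$ is idempotent, the unital ring $[A]R$ has a prime ideal that contains $I\cap[A]R$ but not $\Delta$. Modulo this ideal, each idempotent $[A\cap B]$ equals $0$ or $1$. The sets $B\in\cS$ for which it equals $1$ form an $m$-prime filter that contains $A$ but no $A_i$. This filter is not prime, and the second statement follows.
\end{proof}

\begin{lemma}
\label{le:zorn}
Every member of an $m$-regular family $\cL$ belongs to an $m$-prime filter contained in $\cL$.
\end{lemma}
\begin{proof}
The supersets in $\cS$ of the given member form a filter contained in $\cL$. By Zorn's lemma, it extends to a filter $\cF$ that is maximal among those contained in $\cL$. Suppose that $A\in\cF$ is covered by $A_1,\dots,A_m\notin\cF$. By maximality, there are $F_i\in\cF$ with $A_i\cap F_i\notin\cL$. But these sets cover $A\cap F_1\cap\dots\cap F_m\in\cL$, a contradiction.
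\end{proof}

\subsection{Hyperreal Numbers}

We fix a $\mathfrak c^+$-saturated nonstandard extension $\st\R$ of $\R$, where $\mathfrak c$ is the cardinality of the continuum (see \cite[Section 4.4]{chang_keisler}). Two of its properties are used. By \emph{transfer}, first-order statements about subsets $A\subset\R^k$ remain true for their extensions $\st A\subset\st\R^k$. By \emph{saturation}, a family of at most $\mathfrak c$ internal sets has a common point if every finite subfamily has one. The symbols $\N$ and $\mathbb Z$ always refer to standard integers, whereas segments and convexity in $\st\R^k$ refer to coefficients in $\st\R$.

Call $X\subset\st\R^k$ \emph{admissible} if it is the intersection of a non-empty family of sets $\st K$, where each $K\subset\R^k$ is compact, convex and possibly empty. Admissible sets are convex.

\begin{lemma}
\label{le:admissible}
The intersection of an admissible set with any family of sets $\st A$, with $A$ closed and convex, is admissible. The image of an admissible set under a linear map $\pi$ with real coefficients is admissible.
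\end{lemma}
\begin{proof}
The first statement is clear. For the second, write $X=\bigcap\st K_\alpha$, where the family of the $K_\alpha$ is closed under finite intersections. If $y\in\st(\pi K_\alpha)$ for every $\alpha$, then the internal sets $\st K_\alpha\cap\pi^{-1}(y)$ have a common point by saturation. Hence $\pi X=\bigcap\st(\pi K_\alpha)$.
\end{proof}

\noindent
Thus a set is admissible if it is defined by the existence of auxiliary vectors, bounded by a real constant, subject to closed convex conditions with real coefficients.

\section{One-Sided Sets}

In this section and the next, $\cF$ is a $2$-prime filter in $\Kn$ and
\begin{equation*}
C=\bigcap_{K\in\cF}\st K.
\end{equation*}
This set is admissible, and it is non-empty by saturation. An admissible proper subset of $C$ is called \emph{small}.

\begin{lemma}
\label{le:small}
The set $C$ is a union of at most $k$ small sets if and only if some member of $\cF$ is covered by at most $k$ convex bodies not in $\cF$. In particular, $C$ is not the union of two small sets.
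\end{lemma}
\begin{proof}
Let $K_1,\dots,K_k$ be compact and convex. By saturation and transfer, $C\subset\st K_1\cup\dots\cup\st K_k$ if and only if the $K_i$ cover a member of $\cF$. For $k=1$, this says that $C\cap\st K_1$ is small if and only if $K_1\notin\cF$. It remains to note that every small set is contained in a small set of the form $C\cap\st K$.
\end{proof}

For $x\in C$, let
\begin{equation*}
M(x)=\{v\in\st\Rn: x+kv\in C\text{ for all }k\in\mathbb Z\}.
\end{equation*}
Since $C$ is convex, $M(x)$ is closed under addition and under multiplication by finite hyperreal numbers. Consequently, $M(x+v)=M(x)$ for $v\in M(x)$. Let $W_j$ be the space of vectors whose coordinates of index greater than $j$ vanish, and set
\begin{equation*}
M_j(x)=M(x)\cap W_j,\qquad M_j^{\pm}(x)=\{v\in M_j(x):\pm v_j\geq 0\},
\end{equation*}
with $M_0(x)=\{0\}$. The sets $x+M_j(x)$ partition $C$ and are called \emph{$j$-fibers}. A union of $j$-fibers is called \emph{$j$-invariant}.

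For an admissible set $X\subset C$, let
\begin{equation*}
X+M_j=\{x+v: x\in X,\ v\in M_j(x)\},
\end{equation*}
and define $X+M_j^{\pm}$ in the same way. These sets are admissible by Lemma~\ref{le:admissible}. For $1\leq j\leq n$, a small set $X$ is \emph{one-sided of level $j$} if it is $(j-1)$-invariant and $X+M_j=C$. The name is explained by the following lemma.

\begin{lemma}
\label{le:onesided}
If $X$ is one-sided of level $j$, then $X+M_j^+=C$ or $X+M_j^-=C$. In the first case $X+M_j^-=X$, and in the second case $X+M_j^+=X$.
\end{lemma}
\begin{proof}
The two sets $X+M_j^\pm$ cover $C$, so one of them equals $C$ by Lemma~\ref{le:small}. By symmetry, assume that $X+M_j^+=C$. Let $x\in X$ and $v\in M_j^-(x)$. Then $x+v=x'+v'$ with $x'\in X$ and $v'\in M_j^+(x)$. The vector $w=x'-x$ belongs to $M_j(x)$ and satisfies $w_j\leq v_j\leq 0$. Choose $0\leq t\leq 1$ with $tw_j=v_j$. Then $x+tw\in X$ by convexity, and $v-tw\in M_{j-1}(x)$. As $X$ is $(j-1)$-invariant, $x+v\in X$.
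\end{proof}

\noindent
We call $X$ a \emph{lower} set in the first case and an \emph{upper} set in the second. Thus a lower set of level $j$ meets every $j$-fiber in a non-empty initial segment with respect to the $j$th coordinate, and an upper set meets it in a non-empty final segment.

\begin{lemma}
\label{le:average}
Let $X$ and $Y$ be lower sets of level $j$.
\begin{itemize}
\item[(a)] There is a lower set of level $j$ that contains every $j$-fiber contained in $X$ or in $Y$.
\item[(b)] The union of the $j$-fibers contained in $X$ is $n$-invariant.
\end{itemize}
The same statements hold for upper sets.
\end{lemma}
\begin{proof}
(a) The set
\begin{equation*}
U=\{x\in C: x+v\in X\text{ and }x-v\in Y\text{ for some }v\in M_j(x)\}
\end{equation*}
is admissible and $(j-1)$-invariant. If $v_j\geq 0$ here, then $x\in X$, and otherwise $x\in Y$. Hence $U\subset X\cup Y$, and $U$ is small by Lemma~\ref{le:small}. Moreover, $U$ contains $X\cap Y$, which meets every $j$-fiber in a non-empty initial segment. Therefore $U+M_j^+=C$. Finally, if the $j$-fiber of $x$ lies in $X$, then any $v\in M_j(x)$ with $x-v\in Y$ shows that $x\in U$. The same argument applies to $Y$.

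(b) Let $x+M_j(x)\subset X$, $w\in M(x)$ and $v\in M_j(x)$. There is $v'\in M_j(x)$ with $x+2w+v'\in X$. The midpoint of this point and $x+2v-v'\in X$ is $x+w+v$. Hence the $j$-fiber of $x+w$ lies in $X$.
\end{proof}

\begin{lemma}
\label{le:stageA}
If $C$ is a finite union of small sets, then it is the union of finitely many small $n$-invariant sets and of one-sided sets of pairwise different levels.
\end{lemma}
\begin{proof}
We show by induction on $j$ that $C$ is the union of finitely many small $j$-invariant sets and of sets $S_i$, $i\in J_j\subset\{1,\dots,j\}$, where $S_i$ is $n$-invariant and contained in a one-sided set of level $i$. For $j=0$ this is the hypothesis, and for $j=n$ it gives the lemma.

Take such a cover for $j-1$ and keep its sets $S_i$. If $X$ is one of its small $(j-1)$-invariant sets and $X+M_j\neq C$, replace $X$ by $X+M_j$. The remaining small sets are one-sided of level $j$, and all other sets in the cover are now $j$-invariant. Let $\Phi$ be a $j$-fiber that lies in none of these $j$-invariant sets. Then $\Phi$ is covered by the one-sided sets. The traces on $\Phi$ of the lower sets are ordered by inclusion, and so are those of the upper sets.

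Suppose first that both lower and upper sets occur. Then $\Phi\subset X\cup Y$ for a lower set $X$ and an upper set $Y$. Choose a segment in $\Phi$ from a point of $X$ to a point of $Y$. Whenever $X\subset\st K$ and $Y\subset\st L$ with $K,L\in\Kn$, this segment meets $\st K\cap\st L$, by transfer of the connectedness of real segments. By saturation it meets $X\cap Y$, and so
\begin{equation*}
\Phi\subset(X\cap Y)+M_j.
\end{equation*}
The set on the right is $j$-invariant. It is contained in $X\cup Y$ by Lemma~\ref{le:onesided} and is therefore small. We replace the one-sided sets by these sets, taken for all pairs $X,Y$.

Suppose next that only lower sets or only upper sets occur. Then $\Phi$ lies in one of them. Applying Lemma~\ref{le:average}(a) repeatedly, we obtain a single one-sided set $U$ of level $j$ that contains all such fibers $\Phi$. We replace the one-sided sets by the union $S_j$ of the $j$-fibers contained in $U$, which is $n$-invariant by Lemma~\ref{le:average}(b).
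\end{proof}

\section{Reduction of Covers}

To treat the $n$-invariant sets, we pass to cones. Identify $\st\Rn$ with the subspace $W_n$ of $W_{n+1}=\st\R^{n+1}$. Write $\hat x=(x,1)$ for $x\in C$. For an admissible set $X\subset C$, let $\hat X$ be the convex cone consisting of $0$ and the vectors $\lambda\hat x$ with $x\in X$ and $0<\lambda\in\st\R$. It is an intersection of extensions of closed convex cones.

We write $\xi\preceq\eta$ if $\eta-\xi\in\hat C$, and $|\xi|\preceq\eta$ if $-\eta\preceq\xi\preceq\eta$. For $\eta\in\hat C$, let
\begin{equation*}
\hat M(\eta)=\{\mu: |k\mu|\preceq\eta\text{ for all }k\in\N\}.
\end{equation*}
This set is closed under addition and under multiplication by finite numbers. It contains $t\xi$ if $|\xi|\preceq\eta$ and $t$ is infinitesimal. Furthermore, $\hat M(\eta)\subset\hat M(\eta')$ if $\eta\preceq k\eta'$ for some $k\in\N$, and $M(x)=\hat M(\hat x)\cap W_n$.

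For $0\leq j\leq n+1$ and $k\in\N$, let $X[j,k]$ be the set of all $x\in C$ for which there are $\xi\in W_{n+1}$, $\zeta\in\hat X$, $w\in W_j$ and $\mu\in\hat M(\hat x)$ with
\begin{equation}
\label{eq:dense}
\hat x=\xi+w+\mu,\qquad |\xi|\preceq\zeta\preceq k\hat x,\qquad |w|\preceq k\hat x.
\end{equation}
These sets are admissible by Lemma~\ref{le:admissible}. They contain $X$ and increase with $j$ and $k$, and $X[n+1,1]=C$. The \emph{rank} of $X$ is the least $j$ such that $X[j,k]=C$ for some $k\in\N$. Sets of positive rank are small. Note that if $X[j,k]=C$, then by homogeneity every $\eta\in\hat C$ has a decomposition (\ref{eq:dense}) with $\eta$ in place of $\hat x$.

\begin{lemma}
\label{le:rank0}
If $X$ has rank $0$, then for every $x\in C$ there is $\zeta\in\hat X$ with $\zeta\preceq\hat x$ and $\hat x-\zeta\in\hat M(\hat x)$. In particular, every small $n$-invariant set has positive rank.
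\end{lemma}
\begin{proof}
Let $X[0,k]=C$ and $\eta\in\hat C$. By (\ref{eq:dense}), there is $\zeta'\in\hat X$ with $\eta/2\preceq\zeta'\preceq k\eta$. Hence
\begin{equation*}
0\preceq\eta-\zeta'/k\preceq q\eta,\qquad\text{where } q=1-\tfrac1{2k}.
\end{equation*}
We apply this to $\hat x$ and then to the successive remainders. For every $l\in\N$, this gives $\zeta\in\hat X$ with $0\preceq\hat x-\zeta\preceq q^l\hat x$. By saturation, a single $\zeta$ works for all $l$, which proves the first statement.

Comparing last coordinates gives $\zeta=(1-\delta)\hat z$ with $z\in X$ and $\delta$ infinitesimal. Since $\hat z\preceq 2\hat x$, we have $\hat x-\hat z=(\hat x-\zeta)-\delta\hat z\in\hat M(\hat x)$. Thus $x-z\in M(x)$, and so $X+M_n=C$. This is impossible if $X$ is small and $n$-invariant.
\end{proof}

\begin{lemma}
\label{le:merge}
If $X_1$ and $X_2$ have the same positive rank, then $\conv(X_1\cup X_2)$ is admissible and has positive rank.
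\end{lemma}
\begin{proof}
The convex hull consists of the points $x$ with $\hat x\in\hat X_1+\hat X_2$ and is therefore admissible. Suppose that it has rank $0$. Let $j$ be the common rank and choose $k$ with $X_1[j,k]=X_2[j,k]=C$.

Fix $x\in C$. By Lemma~\ref{le:rank0}, there are $\zeta_i\in\hat X_i$ with $\zeta_1+\zeta_2\preceq\hat x$ and
\begin{equation*}
\hat x\equiv\zeta_1+\zeta_2,
\end{equation*}
where $\equiv$ denotes congruence modulo $\hat M(\hat x)$. We apply (\ref{eq:dense}) for $X_2$ to $\zeta_1$, and for $X_1$ to $\zeta_2$. This gives $w^1,w^2\in W_j$, $\zeta_i'\in\hat X_i$ and vectors $\xi_i$ such that
\begin{align*}
\zeta_1&\equiv\xi_2+w^1,& |\xi_2|&\preceq\zeta_2'\preceq k\zeta_1,& |w^1|&\preceq k\zeta_1,\\
\zeta_2&\equiv\xi_1+w^2,& |\xi_1|&\preceq\zeta_1'\preceq k\zeta_2,& |w^2|&\preceq k\zeta_2.
\end{align*}
Assume that the $j$th coordinates satisfy $|w^1_j|\leq|w^2_j|$. Choose $t$ with $|t|\leq 1$ such that $w=w^1-tw^2\in W_{j-1}$. Then $|w|\preceq k\hat x$ and $\hat x\equiv\xi+w$, where $\xi=\zeta_2+\xi_2+tw^2$. Moreover,
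\begin{equation*}
|\xi|\preceq(k+1)\zeta_2+\zeta_2'\preceq(k+1)\hat x,
\end{equation*}
and the middle term belongs to $\hat X_2$. Hence $x\in X_2[j-1,k+1]$. If $|w^1_j|>|w^2_j|$, then $x\in X_1[j-1,k+1]$ by symmetry. So $C$ is the union of these two small sets, contradicting Lemma~\ref{le:small}.
\end{proof}

The next lemma shows that levels and ranks compete for the same indices.

\begin{lemma}
\label{le:exclude}
If there is a one-sided set of level $j$, then no admissible subset of $C$ has rank $j$.
\end{lemma}
\begin{proof}
By symmetry, let $Y$ be a lower set of level $j$. Suppose that $X$ has rank $j$, with $X[j,k]=C$. Let $x\in C\setminus Y$ and take a decomposition (\ref{eq:dense}). Let $v=\pm w/(2k)$, with the sign chosen so that $v_j\geq 0$. Since $|v|\preceq\hat x/2$, we have $x+v\in C$ and $M(x+v)=M(x)$.

We claim that $v_j$ is the $j$th coordinate of a vector in $M_j(x)$. If not, then $v_j$ exceeds all such coordinates. As $Y$ is a lower set, there are $u,u'\in M_j^+(x)$ with $x+v-u\in Y$ and $x-u'\in Y$. We have $v_j-u_j>l\,u_j'$ for all $l\in\N$, so that
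\begin{equation*}
t=\frac{u_j'}{u_j'+v_j-u_j}
\end{equation*}
is non-negative and infinitesimal. In particular, $tv\in M(x)$. By convexity, $Y$ contains $x+v'$, where $v'=t(v-u)-(1-t)u'$. Here $v'\in M_j(x)$, and $v_j'=0$ by the choice of $t$. Since $Y$ is $(j-1)$-invariant, it follows that $x\in Y$. This contradiction proves the claim.

Hence $w=w'+\mu'$ with $w'\in W_{j-1}$ and $\mu'\in M(x)$. Since $|w'|\preceq(k+1)\hat x$, we obtain $x\in X[j-1,k+1]$. Thus $C$ is the union of the small sets $Y$ and $X[j-1,k+1]$, contradicting Lemma~\ref{le:small}.
\end{proof}

\begin{theorem}
\label{thm:filter}
Let $\cF$ be a $2$-prime filter in $\Kn$. If some member of $\cF$ is covered by finitely many convex bodies not in $\cF$, then some member is covered by at most $n+1$ such bodies. In particular, every $(n+1)$-prime filter in $\Kn$ is prime.
\end{theorem}
\begin{proof}
By Lemmas~\ref{le:small}, \ref{le:stageA} and \ref{le:rank0}, the set $C$ is the union of one-sided sets of pairwise different levels and of finitely many sets of positive rank. As long as two of the latter have the same rank, we replace them by their convex hull, using Lemma~\ref{le:merge}. This process ends with pairwise different ranks. By Lemma~\ref{le:exclude}, none of the ranks is one of the levels. As all these numbers lie in $\{1,\dots,n+1\}$, the set $C$ is a union of at most $n+1$ small sets. Lemma~\ref{le:small} now gives the result.
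\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

For $\Kn$, the statement follows from Lemma~\ref{le:criterion} and Theorem~\ref{thm:filter}. For $\LC$, it suffices to show that every $(n+2)$-prime filter $\mathcal G$ in $\En$ is prime.

Suppose that $A=A_1\cup\dots\cup A_k\in\mathcal G$ with $A_i\in\En\setminus\mathcal G$. After a vertical translation, (\ref{eq:cone}) holds for $A$ with $b=1$. The projective map $\pi(x,t)=(x/t,1/t)$ is an involution of the open half-space $H=\{t>0\}$ that preserves convexity, and $\pi A$ is bounded. Let $K$ and $K_i$ be the closures of $\pi A$ and $\pi A_i$. These are convex bodies in $\R^{n+1}$, and $K=K_1\cup\dots\cup K_k$. For $B\in\mathcal K^{n+1}$, the set
\begin{equation*}
B^\uparrow=\big(A\cap\pi(B\cap H)\big)+[0,\infty)e_{n+1}
\end{equation*}
is empty or belongs to $\En$. The operation $B\mapsto B^\uparrow$ preserves covers, so the family $\cL=\{B: B^\uparrow\in\mathcal G\}$ is $(n+2)$-regular. Since $K^\uparrow=A$ and $K_i^\uparrow=A_i$, it contains $K$ but no $K_i$. By Lemma~\ref{le:zorn}, there is an $(n+2)$-prime filter in $\mathcal K^{n+1}$ that is not prime. This contradicts Theorem~\ref{thm:filter}.\hfill\qedsymbol

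\section{Construction of $m$-Additive Valuations}

Fix $m\geq 2$. For a triple $a=(a_1,a_2,a_3)$ of non-negative integers, let
\begin{equation*}
S_a=\{(i,l): i\in\{1,2,3\},\ 1\leq l\leq a_i\}.
\end{equation*}
Set $S=S_{(m-1,m-1,1)}$ and consider the $m+1$ triples in
\begin{equation*}
\cA=\{(m-1,m-1,0)\}\cup\{(k,m-1-k,1): 0\leq k\leq m-1\}.
\end{equation*}
The sets $S_a$, $a\in\cA$, have the following two properties.
\begin{itemize}
\item[(i)] None of them contains another.
\item[(ii)] Any two elements of $S$ lie in one of them.
\end{itemize}

A \emph{system} consists of disjoint, finite, linearly ordered sets $P_s$, $s\in S$, together with relations $R_a\subset\prod_{s\in S_a}P_s$, $a\in\cA$. The sets $P_s$ are its \emph{parts}, their elements are its \emph{vertices}, and the elements of $R_a$ are its \emph{edges of kind $a$}. A \emph{tuple} is an element $x\in\prod_{s\in S}P_s$, and $x|_a$ denotes its restriction to $S_a$. The system is \emph{legal} if no tuple satisfies $x|_a\in R_a$ for all $a\in\cA$. A tuple has \emph{type} $b\in\cA$ if $x|_a\in R_a$ holds precisely for $a\neq b$. A \emph{copy} of a system in another system is an isomorphic induced subsystem, where isomorphisms preserve the order of each part. By (ii), a disjoint union of legal systems is legal.

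We need the following result. A relational structure is called \emph{irreducible} if any two distinct vertices occur together in some element of one of its relations.

\begin{theorem}[Ne\v set\v ril \& R\"odl \cite{nr77,nr83}]
\label{thm:nr}
Fix a finite relational language and a set of finite irreducible structures. Let $\mathcal C$ be the class of finite linearly ordered structures that contain none of these as an induced substructure. For all $\mathbf A,\mathbf B\in\mathcal C$ and $m\in\N$, there exists $\mathbf C\in\mathcal C$ such that every $m$-coloring of the ordered copies of $\mathbf A$ in $\mathbf C$ is constant on those contained in some ordered copy of $\mathbf B$.
\end{theorem}

\begin{lemma}
\label{le:ramsey}
For every legal system $\Gamma$, there is a legal system $\Gamma'$ with the following property. For every $m$-coloring of the typed tuples of $\Gamma'$, there is a copy of $\Gamma$ in $\Gamma'$ in which the color of a typed tuple depends only on its type.
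\end{lemma}
\begin{proof}
Regard a system as a relational structure, with a unary relation for each part. Forbid all irreducible structures that are not legal systems, disregarding the order. By (ii), every violation of the definition of a legal system occurs in an irreducible substructure. So the structures that remain are exactly the legal systems.

Order the vertices of a given system part after part, following a fixed order of $S$. Then all its tuples of type $b$ are ordered copies of one structure. We apply Theorem~\ref{thm:nr} with this structure as $\mathbf A$ and the given system as $\mathbf B$, and restrict the order of $\mathbf C$ to its parts. Doing this successively for the $m+1$ types, starting from $\Gamma$, gives $\Gamma'$.
\end{proof}

We now realize all legal systems in one convex body. Let $\Gamma_2,\Gamma_3,\dots$ be a list of the legal systems with non-empty parts, up to isomorphism. For $i=1,2,3$, an \emph{$i$-word} of $\Gamma_D$ is an element of $\prod_l P_{(i,l)}$. Thus a tuple consists of three words, and an edge of kind $a$ prescribes the first $a_i$ letters of an $i$-word for each $i$.

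Within $\Gamma_D$, order the $i$-words lexicographically. Order the edges of each kind lexicographically as well, reading the letters for $i=1,2,3$ in turn. Declare the words and edges of $\Gamma_D$ to be smaller than those of $\Gamma_{D'}$ if $D>D'$. In each of these orders, every element has only finitely many elements above it. We can therefore choose, from the top down, numbers $\alpha(e)\in(0,1]$ for the edges such that
\begin{equation}
\label{eq:alpha}
\alpha(e')\leq\alpha(e)/D\qquad\text{if $e'<e$ are of the same kind and $e$ is in $\Gamma_D$.}
\end{equation}
Next, choose $g_D\geq D^2$ with $g_D\geq D/\alpha(e)$ for all edges $e$ of $\Gamma_D$. Finally, choose numbers $\beta_i(u)\in(0,1]$ for the $i$-words such that
\begin{equation}
\label{eq:beta}
\beta_i(u')\geq g_D\,\beta_i(u)\qquad\text{if $u<u'$ and $u$ is in $\Gamma_D$.}
\end{equation}
For a tuple $x$, let $\beta_i(x)$ be the value of $\beta_i$ at its $i$-word. For an edge $e$ of $\Gamma_D$, let $\beta_i^-(e)$ and $\beta_i^+(e)$ be the least and the greatest value of $\beta_i$ on the $i$-words of $\Gamma_D$ that begin with the letters prescribed by $e$.

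Use coordinates $(y,z)\in\R^3\times\R^{\cA}=\R^{m+4}$. With an edge $e$ of kind $a$ in $\Gamma_D$, associate the point $p_e$ given by
\begin{equation*}
y_i=\beta_i^-(e),\qquad z_a=\alpha(e),\qquad z_b=0\quad\text{for }b\neq a.
\end{equation*}
Associate with $e$ also the affine function $h_e$ and the open half-space $H_e$ defined by
\begin{equation*}
h_e(y,z)=\frac1D\Big(1+\sum_{i=1}^3\frac{y_i}{\beta_i^+(e)}\Big),\qquad H_e=\Big\{(y,z):\frac{z_a}{\alpha(e)}>2h_e(y,z)\Big\}.
\end{equation*}
Let $K$ be the closed convex hull of all points $p_e$. For $a\in\cA$, let $K_a$ be the set of points of $K$ that lie in no $H_e$ with $e$ of kind $a$. These sets are convex bodies, as $K_a$ contains the points $p_e$ of the other kinds.

\begin{lemma}
\label{le:cover}
The $m+1$ bodies $K_a$, $a\in\cA$, cover $K$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of kind $a$ in $\Gamma_D$, and set $\psi_e=z_a/\alpha(e)-h_e$. Then $\psi_e(p_e)\leq 1$, and we claim that $\psi_e(p_{e'})\leq 0$ for $e'\neq e$. This is clear if $e'$ is of another kind, and it follows from (\ref{eq:alpha}) if $e'<e$. If $e'>e$, then (\ref{eq:beta}) gives $\beta_i^-(e')\geq g_D\beta_i^+(e)$ for some $i$. Hence
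\begin{equation*}
h_e(p_{e'})\geq g_D/D\geq 1/\alpha(e)\geq\alpha(e')/\alpha(e),
\end{equation*}
which proves the claim.

Now let $(y,z)=\sum\lambda_{e'}p_{e'}$ be a finite convex combination that lies in $H_e$. Then
\begin{equation*}
h_e(y,z)<\psi_e(y,z)\leq\lambda_e\leq 1.
\end{equation*}
It follows that $\lambda_e>1/D$ and
\begin{equation}
\label{eq:window}
\beta_i^-(e)/D<y_i<D\,\beta_i^+(e)\qquad\text{for }i=1,2,3.
\end{equation}

Suppose that some point of $K$ lies in no $K_a$. Since the half-spaces are open, there are edges $e_a$ of kind $a$ and a finite convex combination as above that lies in $H_{e_a}$ for every $a\in\cA$. By (\ref{eq:beta}) and $g_D\geq D^2$, the intervals in (\ref{eq:window}) for two edges can meet only if the edges belong to the same system and the letters they prescribe for an $i$-word do not conflict. Hence all $e_a$ are restrictions of a single tuple of some $\Gamma_D$. This is impossible, because $\Gamma_D$ is legal.
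\end{proof}

For a tuple $x$ of type $b$ in some $\Gamma_D$ and $c\geq 1$, let $Q(x,c)$ be the set of all $(y,z)$ with non-negative coordinates such that
\begin{equation*}
y_i\leq\beta_i(x)\quad\text{for }i=1,2,3,\qquad z_a\geq\alpha(x|_a)/c\quad\text{for }a\neq b.
\end{equation*}
We say that a convex set $B$ \emph{carries} a legal system $\Gamma$ with constant $c$ if some $\Gamma_D$ contains a copy of $\Gamma$ such that $B$ meets $Q(x,c)$ for every typed tuple $x$ of this copy. We call $B$ \emph{large} if it carries all legal systems with one and the same constant.

\begin{lemma}
\label{le:large}
The body $K$ is large. A convex set that is disjoint from $H_e$ for all edges $e$ of a given kind $a$ is not large.
\end{lemma}
\begin{proof}
If $x$ has type $b$, then the average of the $m$ points $p_{x|_a}$, $a\neq b$, belongs to $K\cap Q(x,m)$. Hence $K$ is large.

Suppose that $B$ is large with constant $c$. Choose a legal system that has a tuple of type different from $a$ and has more vertices than every $\Gamma_D$ with $D\leq 8c$. Since $B$ carries it, $B$ meets $Q(x,c)$ for a tuple $x$ of type different from $a$ in some $\Gamma_D$ with $D>8c$. For the edge $e=x|_a$, we have
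\begin{equation*}
z_a/\alpha(e)\geq 1/c>8/D\geq 2h_e
\end{equation*}
on $Q(x,c)$. Thus $B$ meets $H_e$.
\end{proof}

\begin{lemma}
\label{le:regular}
If a large set is covered by convex sets $B_1,\dots,B_m$, then one of these is large.
\end{lemma}
\begin{proof}
Let $B\subset B_1\cup\dots\cup B_m$ be large with constant $c$. It suffices to show that every legal system $\Gamma$ is carried by some $B_j$ with constant $mc$. Indeed, if each $B_j$ failed to carry some system with this constant, then none of them would carry the disjoint union of these systems.

We first enlarge $\Gamma$ to a system $\Gamma^+$. For every edge $e$ of $\Gamma$, of kind $a$ say, and every $b\in\cA\setminus\{a\}$, add one new vertex to each part $P_s$ with $s\notin S_a$, below all vertices of $\Gamma$ in that part. Together with $e$, these new vertices form a tuple $x^{e,b}$. Add the edges $x^{e,b}|_{a'}$ for $a'\neq a,b$.

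By (i), for $a'\neq a$ the restriction $x^{e,b}|_{a'}$ contains a new vertex. Hence $x^{e,b}$ has type $b$, and $\Gamma$ is an induced subsystem of $\Gamma^+$. Moreover, $\Gamma^+$ is legal. To see this, note that a tuple with edges of all kinds would have to contain a new vertex of some $x^{e,b}$. By (ii), each of its other vertices would share an edge with this vertex. It would therefore equal $x^{e,b}$, which has no edge of kind $b$.

Apply Lemma~\ref{le:ramsey} to $\Gamma^+$ to obtain $\Gamma'$, and take a copy of $\Gamma'$ which shows that $B$ carries $\Gamma'$. Color each typed tuple $x$ of this copy by an index $j$ such that $B_j$ meets $Q(x,c)$. There is a copy of $\Gamma^+$ in which the color depends only on the type, and we identify $\Gamma^+$ with it. Since there are $m+1$ types and $m$ colors, two different types $b'$ and $b''$ have the same color $j$.

Let $x$ be a tuple of $\Gamma$ of any type $b$. For $a\neq b$, set $e=x|_a$ and choose $b^*\in\{b',b''\}$ with $b^*\neq a$. There is a point
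\begin{equation*}
q_a\in B_j\cap Q(x^{e,b^*},c).
\end{equation*}
The tuple $x^{e,b^*}$ agrees with $x$ on $S_a$ and is smaller than $x$ in every other part. Therefore $q_a$ has non-negative coordinates and satisfies $y_i\leq\beta_i(x)$ for all $i$, as well as $z_a\geq\alpha(x|_a)/c$. The average of the $m$ points $q_a$ thus belongs to $B_j\cap Q(x,mc)$. This shows that $B_j$ carries $\Gamma$ with constant $mc$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $n\geq m+4$ and regard $\R^{m+4}$ as a subspace of $\Rn$. Call a convex set in $\Rn$ large if its intersection with this subspace is large. By Lemma~\ref{le:regular}, the large convex bodies form an $m$-regular family. By Lemma~\ref{le:large}, it contains $K$ but no $K_a$. Lemma~\ref{le:zorn} gives an $m$-prime filter with the same property, and this filter is not $(m+1)$-prime by Lemma~\ref{le:cover}. Its characteristic function is increasing. By Lemma~\ref{le:criterion}, it is $m$-additive but not $(m+1)$-additive.

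For $\LC$ with $n\geq m+3$, regard $\R^{m+4}$ as a coordinate subspace of $\R^{n+1}$ in such a way that $y_1$ is the last coordinate. The sets
\begin{equation*}
A=K+[0,\infty)e_{n+1},\qquad A_a=K_a+[0,\infty)e_{n+1}
\end{equation*}
belong to $\En$, and $A$ is the union of the $A_a$. The set $A$ is large. Since $h_e$ increases with $y_1$, the set $A_a$ is disjoint from $H_e$ for all edges $e$ of kind $a$ and is therefore not large. The argument above now applies in $\En$.\hfill\qedsymbol

\subsection{Proof of the Corollary}

Call a convex body $B\subset K$ \emph{resolvable} if the procedure in the corollary, started from $B$, can reach a family of the required form. Convex bodies contained in a resolvable body are resolvable. Hence the bodies $B\in\Kn$ for which $B\cap K$ is non-empty and not resolvable form an $(n+1)$-regular family. It contains no $K_i$. If it contained $K$, then Lemma~\ref{le:zorn} would give an $(n+1)$-prime filter that is not prime, contradicting Theorem~\ref{thm:filter}. So $K$ is resolvable.

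For the second statement, take the cover and the filter from the proof of Theorem~\ref{thm:lower} with $m=n-4$. Whenever a member of the filter is replaced by at most $m$ convex bodies whose union it is, one of these is again a member. So at every stage some body belongs to the filter, and this body lies in no $K_a$.\hfill\qedsymbol

\end{document}
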